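\documentclass{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}[2]{\frac{\partial #1}{\partial #2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The interaction energy of N\'eel walls by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ignat and Moser on the renormalised
energy of N\'eel walls in a nonlocal model from micromagnetics. Completing a
square with the Green's function of a slit plane splits the magnetostatic
energy into the interaction energy, one local term for each wall, and a
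nonnegative remainder. After rescaling, all the local terms lead to the same
variational problem on a half-disc, whose infimum is monotone in the radius.
The argument needs no Euler-Lagrange equation, regularity theory, or
compactness. It also determines the core energies, for every wall angle, in
terms of a single universal constant.
\end{abstract}

\section{Introduction}

This article concerns the energy of a finite collection of N\'eel walls in a
thin ferromagnetic film. Each of these transition layers has a narrow core and
two long logarithmic tails \cite{Me}, and the tails make distant walls
interact. Ignat and Moser \cite{IM16} computed the interaction in a
one-dimensional model. Our purpose is to derive their result, in full
generality, from Green's formula, Dirichlet's principle, and the basic Sobolev
space inequalities.

\subsection{The model}

\paragraph{The magnetisation}
Fix an angle $\alpha \in (0, \pi)$. A magnetisation is a map
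$m = (m_1, m_2) \in W^{1,2}((-1, 1); \Ss^1)$ with $m_1(\pm 1) = \cos \alpha$.
We set $m_1 = \cos \alpha$ on the rest of the real line.

\paragraph{The energy}
Let $\R_+^2 = \R \times (0, \infty)$. The stray field potential $U(m)$ is the
weak solution, unique up to a constant, of
\[
\Delta U = 0 \ \text{ in } \R_+^2, \qquad
\dd{U}{x_2} = -m_1' \ \text{ on } \R \times \{0\}, \qquad
\nabla U \in L^2(\R_+^2).
\]
For $\epsilon > 0$, the sum of the exchange energy and the magnetostatic energy is
\[
E_\epsilon(m) = \frac{\epsilon}{2} \int_{-1}^1 |m'|^2 \, dx_1
+ \frac{1}{2} \int_{\R_+^2} |\nabla U(m)|^2 \, dx.
\]

We use the following classical description of the second term. Given
$f \in W^{1,2}(\R)$ with compact support, call $v$ an \emph{extension} of $f$
if $v$ is bounded and continuous on $\overline{\R_+^2}$, with
$\nabla v \in L^2(\R_+^2)$ and $v(\cdot, 0) = f$. The Poisson integral of $f$
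is an extension with values in $[\min f, \max f]$, and by Dirichlet's
principle, no other extension has smaller Dirichlet energy. For
$f = m_1 - \cos \alpha$, the Poisson integral and $U(m)$ are conjugate harmonic
functions. Hence
\begin{equation} \label{eqn:Dirichlet}
\int_{\R_+^2} |\nabla U(m)|^2 \, dx
= \min \left\{\int_{\R_+^2} |\nabla v|^2 \, dx \colon
v \text{ is an extension of } m_1 - \cos \alpha\right\}.
\end{equation}

\paragraph{N\'eel walls}
The positions of the walls are given by an element of
\[
A_N = \{a \in \R^N \colon -1 < a_1 < \cdots < a_N < 1\},
\]
and their signs by $d \in \{\pm 1\}^N$. Let $M(a, d)$ be the set of all
magnetisations with $m_1(a_n) = d_n$ for $n = 1, \ldots, N$. We write
\[
\gamma_n = d_n - \cos \alpha \quad \text{and} \quad
\Gamma = \sum_{n = 1}^N \gamma_n^2.
\]
Note that $d_n \gamma_n = |\gamma_n| \in (0, 2)$.

\subsection{Main result}

Set $\delta = \epsilon \log \frac{1}{\epsilon}$ and
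$\varrho(b, c) = \frac{|b - c|}{1 - bc}$ for $b, c \in (-1, 1)$, and define
\[
W(a, d) = - \frac{\pi}{2} \sum_{n = 1}^N \gamma_n^2 \log(2 - 2a_n^2)
- \frac{\pi}{2} \sum_{n = 1}^N \sum_{k \not= n} \gamma_k \gamma_n
\log \left(\frac{1 + \sqrt{1 - \varrho(a_k, a_n)^2}}{\varrho(a_k, a_n)}\right).
\]

\begin{theorem} \label{thm:main}
There is a function $e : \{\pm 1\} \to \R$ such that for all $a \in A_N$ and
$d \in \{\pm 1\}^N$,
\[
\lim_{\epsilon \searrow 0} \left(\left(\log \frac{1}{\delta}\right)^2
\inf_{M(a, d)} E_\epsilon - \frac{\pi \Gamma}{2} \log \frac{1}{\delta}\right)
= \sum_{n = 1}^N e(d_n) + W(a, d).
\]
Moreover, there is a constant $e_* \in \R$, independent of $\alpha$, such that
\begin{equation} \label{eqn:e}
e(\pm 1) = (1 \mp \cos \alpha)^2
\left(e_* - \frac{\pi}{2} \log(1 \mp \cos \alpha)\right).
\end{equation}
\end{theorem}

The first statement is the main theorem of \cite{IM16}. There, $e(1)$ and
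$e(-1)$ are defined by two separate limits, and formula \eqref{eqn:e} does not
appear. We characterise $e_*$ variationally in Section \ref{sect:core}, but we
do not compute it.

The proof can be summarised as follows. Put $L \approx \log \frac{1}{\delta}$,
let $v$ be an extension of $L(m_1 - \cos \alpha)$, and let $V$ be the
superposition of Green's functions with charges $\gamma_n$ at the points $a_n$.
Outside of the cores, we write
\[
\frac{1}{2} |\nabla v|^2 = \frac{1}{2} |\nabla (v - V)|^2
+ \nabla \left(v - \frac{V}{2}\right) \cdot \nabla V.
\]
The last term integrates to boundary terms on small semicircles about the
walls. The part coming from $-V/2$ produces $W(a, d)$. The part coming from
$v$, together with the energy inside the semicircles, gives a functional that
depends only on the rescaled radius. For the lower bound, we discard the
square. For the upper bound, we make it small.

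\subsection{Comparison with earlier work}

The leading order of $\inf_{M(a, d)} E_\epsilon$ is due to DeSimone, Kohn,
M\"uller, and Otto \cite{DKMO}. The proof of the full expansion in \cite{IM16}
goes through an analysis of minimisers. It uses a Pohozaev identity,
$W^{2,2}$-estimates, convergence of the profiles, stability of a core problem
under perturbations of its data, a differential inequality in $\epsilon$ for
the core energy, and elliptic estimates for a glued stray field. None of these
steps is needed here. The sequel \cite{IM20} builds on that theorem to obtain a
$\Gamma$-convergence result and also treats a model with anisotropy; we do not
address these extensions.

Several of our ingredients are borrowed. The tail profile, the numbers
$\lambda_n$ below, and the use of harmonic extensions on half-discs all occur
in \cite{IM16}. Testing with the limiting field is used there as well, to
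obtain preliminary bounds, and related duality arguments are found in
\cite{DKO}. Expanding the energy about a singular harmonic limit, and defining
a core constant by monotonicity in the radius, are familiar from the theory of
Ginzburg-Landau vortices \cite{BBH, CJ}. Logarithmic cut-off functions and
gluing along a well-chosen circle are standard devices. What shortens the proof
is the choice of the core problem. It is free of $\epsilon$ and $\alpha$, and
it has a linear boundary term in place of a boundary condition on the
semicircle. The blow-up of \emph{every} magnetisation is therefore admissible
for it.

\subsection{Notation}

We identify $\R^2$ with $\C$, and $\R$ with $\R \times \{0\}$. For $b \in \R$,
let $B_r^+(b) = \{z \in \R_+^2 \colon |z - b| < r\}$, and let
$B_r^+ = B_r^+(0)$. A prime denotes the derivative along the real axis. We
write $S = (-\infty, -1] \cup [1, \infty)$. The data $\alpha$, $a$, and $d$ are
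fixed from now on.

\section{The renormalised energy}

\subsection{The tail profile}

For $b \in (-1, 1)$ and $z \in \C \setminus S$, define
\[
P_\pm(z) = 1 - bz \pm \sqrt{1 - b^2} \sqrt{1 - z^2}
\quad \text{and} \quad
G_b(z) = \log \left|\frac{P_+(z)}{z - b}\right|,
\]
using the principal branch of the square root. Since $P_+ P_- = (z - b)^2$ and
$P_+(b) = 2 - 2b^2$, the holomorphic function $P_+$ has no zeros. Thus
$G_b + \log |z - b|$ is harmonic in $\C \setminus S$ and takes the value
$\log(2 - 2b^2)$ at $b$. On $S$, the boundary values of $\sqrt{1 - z^2}$ are
purely imaginary, so $|P_+| = |P_-| = |z - b|$ there, and $G_b$ extends
continuously by $0$. As $G_b(\bar{z}) = G_b(z)$, we have $\dd{G_b}{x_2} = 0$ on
$(-1, 1) \setminus \{b\}$. The logarithmic derivative of $P_+(z)/(z - b)$ gives
\begin{equation} \label{eqn:gradient}
|\nabla G_b(z)| = \frac{\sqrt{1 - b^2}}{|z - b| \, |1 - z^2|^{1/2}}.
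\end{equation}
In particular, outside of any neighbourhood of $b$, the function $G_b$ is
bounded and has finite Dirichlet energy. Finally, the identity
$(1 - bc)^2 - (b - c)^2 = (1 - b^2)(1 - c^2)$ shows that
\[
G_b(c) = \log \left(\frac{1 + \sqrt{1 - \varrho(b, c)^2}}{\varrho(b, c)}\right),
\quad c \in (-1, 1) \setminus \{b\}.
\]

Now set
\[
V = \sum_{n = 1}^N \gamma_n G_{a_n} \quad \text{and} \quad
\lambda_n = \gamma_n \log(2 - 2a_n^2) + \sum_{k \not= n} \gamma_k G_{a_k}(a_n).
\]
Then for small $|z|$,
\begin{equation} \label{eqn:V}
V(a_n + z) = -\gamma_n \log |z| + \lambda_n + H_n(z),
\end{equation}
where $H_n$ is smooth and $H_n(0) = 0$. Furthermore,
\begin{equation} \label{eqn:W}
W(a, d) = -\frac{\pi}{2} \sum_{n = 1}^N \gamma_n \lambda_n.
\end{equation}

\subsection{A modified tail profile}

For the upper bound, we need a profile that is exactly logarithmic near each
wall, with a prescribed additive constant. We also need to remove the square
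root singularities of $V$ at $\pm 1$. Since points have zero capacity, both
changes cost arbitrarily little.

\begin{lemma} \label{lemma:tail}
Let $c_1, \ldots, c_N \in \R$ and $\eta > 0$. There exist $r_0 > 0$, such that
the intervals $I_n = [a_n - r_0, a_n + r_0]$ are disjoint subsets of $(-1, 1)$,
and a continuous function $\tilde{V}$ on
$\overline{\R_+^2} \setminus \{a_1, \ldots, a_N\}$ with the following properties.
\begin{enumerate}
\item $\tilde{V}(a_n + z) = -\gamma_n \log |z| + c_n$ for $0 < |z| \le r_0$.
\item $\tilde{V}$ vanishes on $S$, is Lipschitz on
$[-1, 1] \setminus \bigcup_n I_n$, and is bounded outside of
$\bigcup_n \overline{B_{r_0}^+(a_n)}$.
\item $\int_{\R_+^2} |\nabla (\tilde{V} - V)|^2 \, dx \le \eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $r > 0$, let $\chi_r(z)$ equal $1$ for $|z| \le r^2$, equal $0$ for
$|z| \ge r$, and be affine in $\log |z|$ in between. If $g$ is bounded and has
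finite Dirichlet energy in some half-disc about $0$, then
\begin{equation} \label{eqn:capacity}
\|\nabla(\chi_r g)\|_{L^2(\R_+^2)}
\le \|g\|_{L^\infty} \sqrt{\frac{\pi}{\log \frac{1}{r}}}
+ \|\nabla g\|_{L^2(B_r^+)} \to 0 \quad \text{as } r \searrow 0.
\end{equation}
Set $r_0 = r^2$ and
\[
\tilde{V}(z) = \bigl(1 - \chi_r(z - 1) - \chi_r(z + 1)\bigr) V(z)
+ \sum_{n = 1}^N \chi_r(z - a_n) \bigl(c_n - \lambda_n - H_n(z - a_n)\bigr).
\]
The first property follows from \eqref{eqn:V}. The second follows from the
properties of $V$, because $\tilde{V}$ vanishes near $\pm 1$. The third holds
for small $r$ by \eqref{eqn:capacity}, applied to each of the $N + 2$ terms of
$\tilde{V} - V$.
\end{proof}

\section{The core} \label{sect:core}

Nothing in this section depends on $\epsilon$, $\alpha$, $a$, or $d$, and $C$
denotes universal constants.

\subsection{The core energy}

\begin{definition}
For $R > 0$, let $\A_R$ be the set of all continuous functions
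$w : \overline{B_R^+} \to [0, \infty)$ such that $w(0) = 0$,
$w \in W^{1,2}(B_R^+)$, and the restriction of $\sqrt{w}$ to $(-R, R)$ belongs
to $W^{1,2}(-R, R)$. Set
\begin{align*}
Q_R(w) & = \int_{-R}^R \bigl((\sqrt{w})'\bigr)^2 \, dt, \\
D_R(w) & = \frac{1}{2} \int_{B_R^+} |\nabla w|^2 \, dx
- \int_0^\pi w(R\ex^{i\theta}) \, d\theta + \frac{\pi}{2} \log R,
\end{align*}
as well as $J_R = Q_R + D_R$ and $e_R = \inf_{\A_R} J_R$.
\end{definition}

Expanding the square in polar coordinates, we see that for $w \in \A_R$ and
$0 < r < R$,
\begin{equation} \label{eqn:monotone}
D_R(w) - D_r(w) = \frac{1}{2} \int_{B_R^+ \setminus B_r^+}
\bigl|\nabla (w - \log |z|)\bigr|^2 \, dx.
\end{equation}
Hence $J_R(w)$ is nondecreasing in $R$. Since functions in $\A_R$ restrict to
functions in $\A_r$, so is $e_R$.

\begin{proposition} \label{prop:finite}
The limit $e_* = \lim_{R \to \infty} e_R$ is finite.
\end{proposition}

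\begin{proof}
Let $w = |z|^2$ for $|z| \le 1$ and $w = 1 + \log |z|$ for $|z| \ge 1$. For all
$R \ge 1$, we have $Q_R(w) \le \frac{5}{2}$, and $D_R(w) = D_1(w)$ by
\eqref{eqn:monotone}. Thus $e_* < \infty$.

It remains to show that $e_1 > -\infty$. Let $w \in \A_1$. As $w(0) = 0$, the
Cauchy-Schwarz inequality gives $w(t) + w(-t) \le t Q_1(w)$ for $0 < t < 1$.
Hence $\int_{-1}^1 w \, dt \le \frac{1}{2} Q_1(w)$. Moreover,
\[
\int_0^\pi w(\ex^{i\theta}) \, d\theta - \frac{\pi}{2} \int_{-1}^1 w \, dt
\le C \|\nabla w\|_{L^2(B_1^+)}
\]
by the trace and Poincar\'e inequalities, since the left-hand side is unchanged
when a constant is added to $w$. Therefore,
\[
J_1(w) \ge \left(1 - \frac{\pi}{4}\right) Q_1(w)
+ \frac{1}{2} \|\nabla w\|_{L^2(B_1^+)}^2 - C \|\nabla w\|_{L^2(B_1^+)}
\ge -\frac{C^2}{2}. \qedhere
\]
\end{proof}

\subsection{Cores with an exactly logarithmic tail}

Because $e_R$ converges, the integral in \eqref{eqn:monotone} is small on a
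large annulus if $w$ is nearly optimal. This allows us to continue $w$ by a
logarithm. We write $Q_\infty = \lim_{R \to \infty} Q_R$.

\begin{proposition} \label{prop:core}
For every $\eta > 0$, there exist $R > 0$, $c \in \R$, and a function $w$ on
$\overline{\R_+^2}$, belonging to $\A_r$ for all $r > 0$, such that
$w(z) = \log |z| + c$ for $|z| \ge R$ and
\[
Q_\infty(w) + D_R(w) \le e_* + \eta.
\]
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small, and it is enough to obtain the bound
$e_* + C\eta$. Choose $r \ge 1/\eta$ with $e_r \ge e_* - \eta$, and then
$w_0 \in \A_{\ex^4 r}$ with $J_{\ex^4 r}(w_0) \le e_* + \eta$. On the rectangle
$T = (0, 4) \times (0, \pi)$, consider
\[
h(\sigma, \theta) = w_0(r\ex^{\sigma + i\theta}) - \sigma.
\]
By \eqref{eqn:monotone} and the conformal invariance of the Dirichlet energy,
\[
\frac{1}{2} \int_T |\nabla h|^2 \, d\sigma \, d\theta
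\le J_{\ex^4 r}(w_0) - J_r(w_0) \le 2\eta.
\]
The mean value $\bar{h}$ of $h$ over $T$ satisfies $\bar{h} \ge -2$, because
$w_0 \ge 0$. The Poincar\'e inequality and Fubini's theorem provide a number
$\tau \in (3, 4)$ such that $k = h(\tau, \cdot) - \bar{h}$ satisfies
$\|k\|_{W^{1,2}(0, \pi)}^2 \le C\eta$. In particular, $|k| \le \frac{1}{2}$ if
$\eta$ is small.

Set $r_1 = \ex^\tau r$ and $R = \ex^{\tau + 1} r$. Define $w = w_0$ for
$|z| \le r_1$ and
\[
w(r\ex^{\sigma + i\theta}) = \sigma + \bar{h}
+ \max\{\tau + 1 - \sigma, 0\} \, k(\theta) \quad \text{for } \sigma \ge \tau.
\]
The two definitions agree for $|z| = r_1$, and $w = \log |z| + \bar{h} - \log r$
for $|z| \ge R$. For $|z| \ge r_1$, we have
$w \ge 3 - 2 - \frac{1}{2} = \frac{1}{2}$, and for real $t$ with $|t| > r_1$, we
have $|w'(t)| \le \frac{3}{2|t|}$. Thus $w$ is admissible on every half-disc, and
\[
Q_\infty(w) - Q_{r_1}(w) = \int_{\{|t| > r_1\}} \frac{(w')^2}{4w} \, dt
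\le \frac{9}{4r_1} \le \eta.
\]
By \eqref{eqn:monotone} again,
$D_R(w) - D_{r_1}(w) \le \frac{1}{2} \|k\|_{W^{1,2}(0, \pi)}^2 \le C\eta$.
Adding these two inequalities to
$J_{r_1}(w) = J_{r_1}(w_0) \le e_* + \eta$ completes the proof.
\end{proof}

\section{Several walls}

We now express both parts of the energy in terms of the core problem. Let
$s \in (0, 1)$ be the unique number with $\epsilon = s/\log \frac{1}{s}$, and set
\[
L = \log \frac{1}{s} \quad \text{and} \quad s_n = \frac{s}{|\gamma_n|}.
\]
Thus $s = \epsilon L$, and $s \to 0$ as $\epsilon \searrow 0$. Given
$m \in M(a, d)$ and an extension $v$ of $L(m_1 - \cos \alpha)$, we define the
blow-up at the $n$-th wall by
\begin{equation} \label{eqn:blow-up}
w_n(z) = L - \frac{v(a_n + s_n z)}{\gamma_n}.
\end{equation}

\subsection{The exchange energy}

For real $t$ and $x_1 = a_n + s_n t$, we have
\begin{equation} \label{eqn:trace}
w_n(t) = \frac{L}{|\gamma_n|} \bigl(1 - d_n m_1(x_1)\bigr).
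\end{equation}
In particular, $w_n(0) = 0$. Write $d_n m = (\cos \varphi, \sin \varphi)$ with
$\varphi \in W^{1,2}(-1, 1)$. Then
$\sqrt{w_n(t)} = \sqrt{2L/|\gamma_n|} \, |\sin(\varphi(x_1)/2)|$, which is of
class $W^{1,2}$ in the range $-1 < x_1 < 1$. We differentiate and use
$|\gamma_n| s_n = \epsilon L$ and
$\cos^2 \frac{\varphi}{2} = \frac{1}{2}(1 + d_n m_1)$. This gives, almost
everywhere in that range,
\begin{equation} \label{eqn:exchange}
\gamma_n^2 \bigl((\sqrt{w_n})'(t)\bigr)^2
= s_n \, \frac{1 + d_n m_1(x_1)}{2} \cdot \frac{\epsilon L^2}{2} |m'(x_1)|^2.
\end{equation}

\subsection{The magnetostatic energy}

\begin{lemma} \label{lemma:splitting}
Fix $R > 0$ and let
$\Omega = \R_+^2 \setminus \bigcup_{n = 1}^N \overline{B_{Rs_n}^+(a_n)}$. If
$m \in M(a, d)$ and $v$ is an extension of $L(m_1 - \cos \alpha)$ with
$|v| \le 2L$, then
\begin{multline*}
\frac{1}{2} \int_{\R_+^2} |\nabla v|^2 \, dx
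= \frac{\pi \Gamma L}{2} + W(a, d)
+ \sum_{n = 1}^N \gamma_n^2 \left(D_R(w_n) - \frac{\pi}{2} \log |\gamma_n|\right) \\
+ \frac{1}{2} \int_\Omega |\nabla (v - V)|^2 \, dx + O(sL)
\end{multline*}
as $\epsilon \searrow 0$, uniformly in $m$ and $v$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be so small that the closed half-discs are disjoint and do not
meet $S$. With $\phi = v - \frac{1}{2} V$, we have
\[
\frac{1}{2} \int_{\R_+^2} |\nabla v|^2 \, dx
= \sum_{n = 1}^N \frac{\gamma_n^2}{2} \int_{B_R^+} |\nabla w_n|^2 \, dx
+ \frac{1}{2} \int_\Omega |\nabla (v - V)|^2 \, dx
+ \int_\Omega \nabla \phi \cdot \nabla V \, dx.
\]
We apply Green's formula to the last integral. The real axis does not
contribute, because $\phi = 0$ on $S$ and $\dd{V}{x_2} = 0$ on the rest of
$\partial \Omega \cap \R$. Nor do $\pm 1$ and $\infty$: the function $\phi$ is
bounded in $\Omega$, and by \eqref{eqn:gradient}, the integral of $|\nabla V|$
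over a semicircle of radius $r$ is $O(\sqrt{r})$ for small semicircles about
$\pm 1$ and $O(1/r)$ for large ones about $0$. Only the semicircles about the
walls remain, and \eqref{eqn:V} yields
\[
\int_\Omega \nabla \phi \cdot \nabla V \, dx
= \sum_{n = 1}^N \int_0^\pi \phi(a_n + Rs_n \ex^{i\theta})
\bigl(\gamma_n + O(s)\bigr) \, d\theta.
\]
Here $\phi = O(L)$. More precisely, \eqref{eqn:V} and \eqref{eqn:blow-up} give
\[
\phi(a_n + Rs_n \ex^{i\theta})
= \frac{\gamma_n}{2} \bigl(L + \log R - \log |\gamma_n|\bigr)
- \gamma_n w_n(R\ex^{i\theta}) - \frac{\lambda_n}{2} + O(s).
\]
Inserting this and using \eqref{eqn:W}, we obtain the claim.
\end{proof}

\section{Proof of the main result}

\subsection{Preparation}

Define $e$ by \eqref{eqn:e}, with the constant $e_*$ from Proposition
\ref{prop:finite}, and set
\[
\mathbb{W} = \sum_{n = 1}^N e(d_n) + W(a, d)
= \sum_{n = 1}^N \gamma_n^2 \left(e_* - \frac{\pi}{2} \log |\gamma_n|\right) + W(a, d).
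\]
It suffices to show that
\[
X_\epsilon := L^2 \inf_{M(a, d)} E_\epsilon - \frac{\pi \Gamma L}{2} \to \mathbb{W}
\quad \text{as } \epsilon \searrow 0.
\]
Indeed, we have $\log \frac{1}{\epsilon} = L + \log L$ and therefore
$\delta = s(1 + \frac{\log L}{L})$. So $\ell = \log \frac{1}{\delta}$ satisfies
$\ell - L \to 0$, and the quantity in Theorem \ref{thm:main} is
\[
\ell^2 \inf_{M(a, d)} E_\epsilon - \frac{\pi \Gamma \ell}{2}
= \frac{\ell^2}{L^2} X_\epsilon + \frac{\pi \Gamma \ell}{2L} (\ell - L).
\]

\subsection{The lower bound}

Fix $R > 0$ and let $\epsilon$ be small. Take any $m \in M(a, d)$, and let $v$
be the Poisson integral of $L(m_1 - \cos \alpha)$. Then
\[
L(-1 - \cos \alpha) \le v \le L(1 - \cos \alpha).
\]
Hence $|v| \le 2L$ and $w_n \ge 0$ for either sign of $d_n$, so that
$w_n \in \A_R$. As $1 + d_n m_1 \le 2$, integration of \eqref{eqn:exchange}
gives
\[
\frac{\epsilon L^2}{2} \int_{-1}^1 |m'|^2 \, dx_1
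\ge \sum_{n = 1}^N \gamma_n^2 Q_R(w_n).
\]
We add the identity of Lemma \ref{lemma:splitting}, discard the integral over
$\Omega$, and use $J_R(w_n) \ge e_R$. The result is
\[
L^2 E_\epsilon(m) - \frac{\pi \Gamma L}{2}
\ge \mathbb{W} - \Gamma (e_* - e_R) + O(sL),
\]
uniformly in $m$. Letting first $\epsilon \searrow 0$ and then $R \to \infty$,
we find that $\liminf_{\epsilon \searrow 0} X_\epsilon \ge \mathbb{W}$.

\subsection{The upper bound}

Fix $\eta > 0$. Take $w$, $R$, and $c$ from Proposition \ref{prop:core}, and
then $\tilde{V}$, $r_0$, and $I_n$ from Lemma \ref{lemma:tail} for the constants
$c_n = -\gamma_n (c + \log |\gamma_n|)$. These objects do not depend on
$\epsilon$. The constants $C$ below may depend on them, and $\epsilon$ is
assumed to be small.

\paragraph{First step: construct the magnetisation}
Define
\[
v(a_n + z) = \gamma_n \bigl(L - w(z/s_n)\bigr)
\quad \text{for } |z| \le r_0, \ n = 1, \ldots, N,
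\]
and $v = \tilde{V}$ elsewhere. For $Rs_n \le |z| \le r_0$, the right-hand side
equals $-\gamma_n \log |z| + c_n$. Thus $v$ is continuous, has finite Dirichlet
energy, and coincides with $\tilde{V}$ in the set $\Omega$ of Lemma
\ref{lemma:splitting}. Since $0 \le w(z/s_n) \le L + C$ for $|z| \le r_0$, we
also have $|v| \le 2L$.

Set $m_1 = \cos \alpha + v(\cdot, 0)/L$. Then $m_1 = \cos \alpha$ on $S$. For
$x_1 = a_n + s_n t \in I_n$,
\begin{equation} \label{eqn:denominator}
1 - d_n m_1(x_1) = \frac{|\gamma_n| w(t)}{L} \ge 0, \qquad
1 + d_n m_1(x_1) = 2 - \frac{|\gamma_n| w(t)}{L} \ge \frac{2 - |\gamma_n|}{2} > 0.
\end{equation}
In the rest of $[-1, 1]$, we have $|m_1 - \cos \alpha| + |m_1'| \le C/L$. Hence
$m_2 = \sqrt{1 - m_1^2}$ is well defined. It belongs to $W^{1,2}(I_n)$ by
\eqref{eqn:denominator}, because $\sqrt{w} \in W_{\mathrm{loc}}^{1,2}(\R)$, and
it satisfies $|m_2'| \le C/L$ outside of the intervals $I_n$. It follows that
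$m = (m_1, m_2) \in M(a, d)$. Moreover, $v$ is an extension of
$L(m_1 - \cos \alpha)$, and $w_n = w$ on $\overline{B_{r_0/s_n}^+}$.

\paragraph{Second step: estimate the energy}
By \eqref{eqn:exchange}, \eqref{eqn:denominator}, and dominated convergence,
\[
\frac{\epsilon L^2}{2} \int_{-1}^1 |m'|^2 \, dx_1
= \sum_{n = 1}^N \gamma_n^2 \int_{-r_0/s_n}^{r_0/s_n}
\frac{2\bigl((\sqrt{w})'\bigr)^2}{2 - |\gamma_n| w/L} \, dt + O(\epsilon)
\to \Gamma Q_\infty(w).
\]
According to \eqref{eqn:Dirichlet}, the magnetostatic part of
$L^2 E_\epsilon(m)$ is at most $\frac{1}{2} \int_{\R_+^2} |\nabla v|^2 \, dx$.
We evaluate this with Lemma \ref{lemma:splitting}, where now
$\int_\Omega |\nabla (v - V)|^2 \, dx \le \eta$. Therefore,
\[
\begin{split}
\limsup_{\epsilon \searrow 0} X_\epsilon
& \le W(a, d) + \sum_{n = 1}^N \gamma_n^2
\left(Q_\infty(w) + D_R(w) - \frac{\pi}{2} \log |\gamma_n|\right) + \frac{\eta}{2} \\
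& \le \mathbb{W} + \left(\Gamma + \frac{1}{2}\right) \eta.
\end{split}
\]
As $\eta > 0$ was arbitrary, we conclude that $X_\epsilon \to \mathbb{W}$, and
Theorem \ref{thm:main} is proved. \qed

\end{document}
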